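\documentclass[12pt,twoside,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.9in,textheight=9.6in,centering]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dBM}{\delta_{\mathrm{BM}}}
\newcommand{\dV}{\delta_{\mathrm V}}

\title[Threshold and stability for the reverse projection inequality]
{The Reverse Projection Inequality: the Threshold Dimension for $n+2$ Facets and Sharp Stability}
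\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Hu, Liu and Xu showed that tetrahedra are the only maximizers of the normalized volume of the projection body in $\R^3$, and that for $n\geq9$ the simplex is beaten by a polytope with $n+2$ facets. We sharpen both results. For polytopes with at most $n+2$ facets the dimension nine is optimal: if $n\leq8$, simplices are the only maximizers in this class. For large $n$ the supremum over the class is $(1+o(1))\sqrt{n/(6\pi)}$ times the simplex value. For $3\leq n\leq6$ we prove that the simplex is a strict local maximizer among all convex bodies, with stability estimates of optimal order. In dimension three these estimates hold for every convex body.
\end{abstract}

\maketitle

\section{Introduction and main results}

We work in $\R^n$, $n\geq2$, with Euclidean norm $|\cdot|$ and unit sphere $\Sph^{n-1}$. The class of convex bodies, that is, of compact convex sets with interior points, is denoted by $\mathcal K^n$, and $V_j$ stands for $j$-dimensional volume.

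The projection body $\Pi K$ of $K\in\mathcal K^n$ is determined by its support function
\[
h_{\Pi K}(u)=V_{n-1}(K\mid u^\perp),\qquad u\in\Sph^{n-1}.
\]
The quotient $\mathcal P_n(K)=V_n(\Pi K)/V_n(K)^{n-1}$ is an affine invariant, and its value at a simplex is $(n+1)n^n/n!$. We measure it against this value and put
\[
\mathcal R_n(K)=\frac{n!}{(n+1)n^n}\,\mathcal P_n(K).
\]

Petty's conjecture that ellipsoids minimize $\mathcal P_n$ is the subject of the recent proofs in \cite{CFLXX} for $n=3$ and in \cite{OpenAIPetty} for $n\geq4$. The search for the maximum goes back to Schneider \cite{Schneider1982}. Brannen \cite{Brannen} conjectured the reverse projection inequality
\begin{equation}\label{eq:brannen}
\mathcal R_n(K)\leq1,\qquad K\in\mathcal K^n,
\end{equation}
with simplices as the only extremal bodies. Lutwak, Yang and Zhang \cite{LYZ} obtained upper bounds for $\mathcal P_n$ of exponential order, and Saroglou \cite{Saroglou} found the maximum of $\mathcal P_3$ for zonoids, cones and double cones. The starting point of this paper is the following theorem. The inequality in (i) is due to Chen, Feng, Li, Xi and Xu \cite[Theorem~1.2]{CFLXX}. Its equality case and part (ii) are due to Feng, Hu, Liu and Xu \cite[Theorems~1.2 and~1.3]{FHLX}.

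\begin{theorem}[\cite{CFLXX,FHLX}]\label{thm:known}
{\rm(i)} Every $K\in\mathcal K^3$ satisfies $\mathcal R_3(K)\leq1$, with equality if and only if $K$ is a tetrahedron.

{\rm(ii)} If $n\geq9$, then $\mathcal R_n(Q)>1$ for some polytope $Q\in\mathcal K^n$ with at most $n+2$ facets.
\end{theorem}

Products of simplices give further counterexamples in high dimensions \cite{OpenAIProduct}. With many factors they exceed the simplex value exponentially. With two factors of equal dimension they have $n+2$ facets, and the formula in \cite[Section~4]{OpenAIProduct} gives $\mathcal R_n\sim\sqrt{n/(8\pi)}$.

The number nine in Theorem~\ref{thm:known}(ii) comes from one particular perturbation of the simplex. We show that no other polytope with $n+2$ facets, whether close to a simplex or not, can lower it. We also determine asymptotically how far \eqref{eq:brannen} can fail in this class.

\begin{theorem}\label{thm:facets}
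{\rm(i)} Let $2\leq n\leq8$, and let $K\in\mathcal K^n$ be a polytope with at most $n+2$ facets. Then $\mathcal R_n(K)\leq1$, with equality if and only if $K$ is a simplex.

{\rm(ii)} Let $M_n$ be the supremum of $\mathcal R_n$ over the polytopes with at most $n+2$ facets. Then $M_n>\sqrt{n/(6\pi)}$ for every $n$, and
\[
M_n=(1+o(1))\sqrt{\frac n{6\pi}}\qquad\text{as }n\to\infty.
\]
\end{theorem}

Thus \eqref{eq:brannen} holds for all polytopes with at most $n+2$ facets if and only if $n\leq8$.

The next theorem has no restriction on the facial structure. We use two affine invariant distances from $K$ to the set of simplices $T$:
\[
\dV(K)=\min_{T\supset K}\frac{V_n(T\setminus K)}{V_n(T)},\qquad
\dBM(K)=\inf\{\log r:\ T\subset K\subset rT+x\text{ for some }T\text{ and }x\}.
\]

\begin{theorem}\label{thm:local}
Let $3\leq n\leq6$. There is $\delta_n>0$ such that every $K\in\mathcal K^n$ with $\dBM(K)<\delta_n$ satisfies
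\begin{equation}\label{eq:local}
1-\mathcal R_n(K)\geq\frac1{50}\max\left\{\dV(K),\ \Bigl(\frac{\dBM(K)}{2n+2}\Bigr)^{n-1}\right\}.
\end{equation}
In particular, up to affine maps, the simplex is a strict local maximizer of $\mathcal P_n$. The exponents $1$ of $\dV$ and $n-1$ of $\dBM$ cannot be decreased, whatever the constants.
\end{theorem}

For the volume product, a local theorem of this kind was proved by Kim and Reisner \cite{KimReisner} in every dimension. Here some bound on the dimension is necessary. For $n\geq9$ the counterexamples of \cite[Section~4]{FHLX} are available for all small values of a parameter $\varepsilon$. As $\varepsilon\to0$, two of their $n+2$ facet-area vectors merge and the polytopes converge, after translation, to a simplex.

In dimension three we obtain a quantitative form of Theorem~\ref{thm:known}(i).

\begin{theorem}\label{thm:three}
There is an absolute constant $c>0$ such that every $K\in\mathcal K^3$ satisfies
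\[
V_3(\Pi K)\leq\bigl(18-c\max\{\dV(K),\dBM(K)^2\}\bigr)V_3(K)^2.
\]
Both exponents are optimal.
\end{theorem}

These results suggest that \eqref{eq:brannen} holds for all convex bodies exactly when $n\leq8$. We do not prove this. For $4\leq n\leq8$ our theorems cover the polytopes with at most $n+2$ facets and, if $n\leq6$, a neighborhood of the simplex. Local maximality among all convex bodies in dimensions seven and eight is left open.

\medskip
\noindent\textit{Plan of the paper.}
Section~\ref{sec:prelim} contains the formulas from convexity and probability that we need. In Section~\ref{sec:facets} we express $\mathcal R_n$, for a polytope with $n+2$ facets, through the density of a weighted sum of exponential variables. Log-concavity reduces the required bound to a problem which is convex in the weights, and three explicit half-spaces then settle it. In Section~\ref{sec:local} we prove a transport inequality on the simplex and apply it, facet by facet, to a body close to a simplex.

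\section{Preliminaries}\label{sec:prelim}

All facts on convex bodies used without proof can be found in \cite{Schneider2014}. The surface area measure $S_K$ of $K\in\mathcal K^n$ is weakly continuous in $K$, and
\begin{equation}\label{eq:area}
\int u\,dS_K(u)=0,\qquad \int h_K\,dS_K=nV_n(K),\qquad
h_{\Pi K}(v)=\frac12\int|\langle u,v\rangle|\,dS_K(u).
\end{equation}
The volume formula for zonoids reads
\begin{equation}\label{eq:zonoid}
V_n(\Pi K)=\frac1{n!}\int\cdots\int|\det(u_1,\dots,u_n)|\,dS_K(u_1)\cdots dS_K(u_n).
\end{equation}
The area vector of a facet is its outer unit normal multiplied by its $(n-1)$-volume. For a polytope with area vectors $q_1,\dots,q_m$, formula \eqref{eq:zonoid} becomes $V_n(\Pi K)=\sum_{|I|=n}|\det(q_i)_{i\in I}|$.

Write $\one=(1,\dots,1)$, $\R^m_+=[0,\infty)^m$ and $\Delta_{m-1}=\{s\in\R^m_+:\sum s_i=1\}$, and let $e_1,\dots,e_m$ be the standard basis. For real $t$ put $t_\pm=\max\{\pm t,0\}$. As in \cite{FHLX}, we use the seminorm
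\[
D(a)=\sum_{i<j}|a_i-a_j|,\qquad a\in\R^m.
\]
If $a_1\geq\dots\geq a_m$, then
\begin{equation}\label{eq:D-sorted}
D(a)=\sum_{j=1}^m(m+1-2j)a_j=\sum_{j=1}^{m-1}j(m-j)(a_j-a_{j+1}).
\end{equation}
The first expression shows that, for every $a\in\R^m$,
\begin{equation}\label{eq:D-bounds}
D(a)\leq\sqrt{m^3/3}\,|a|,\qquad D(a)\leq(m-1)\sum_i|a_i|.
\end{equation}
Appending a zero coordinate to $a$ increases $D(a)$ by $\sum|a_i|$. Hence
\begin{equation}\label{eq:padding}
\frac{D((a,0))}{m+2}\geq\frac{D(a)}{m+1}.
\end{equation}

Throughout, $X=(X_1,\dots,X_m)$ has independent coordinates with density $e^{-t}$ on $[0,\infty)$; the length $m$ will be clear from the context. The sum $\Sigma=\sum X_i$ is independent of $X/\Sigma$, and $X/\Sigma$ is uniformly distributed on $\Delta_{m-1}$. If $Y$ is one more independent variable of the same kind, then $X_j+Y$ has density $te^{-t}$, so that
\begin{equation}\label{eq:size-bias}
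\E[X_jF(X)]=\E F(X+Ye_j)
\end{equation}
for bounded measurable $F$. For $a\neq0$ we write $g_a$ for the density of $\langle a,X\rangle$. It is log-concave, and it is continuous when $a$ has at least two nonzero coordinates. The use of $g_a(0)$ to study sections of the simplex is due to Webb \cite{Webb}. A log-concave density on $\R$ is bounded by the reciprocal of its standard deviation (see \cite{BobkovChistyakov}), and therefore
\begin{equation}\label{eq:density-variance}
g_a\leq1/|a|.
\end{equation}

For an integrable random variable $L$ with a density, define
\begin{equation}\label{eq:profile}
\Lambda_L(\theta)=\max\bigl\{\E[(L-\E L)\chi]:\ 0\leq\chi\leq1,\ \E\chi=\theta\bigr\},\qquad0\leq\theta\leq1,
\end{equation}
where $\chi$ ranges over random variables. For $0<\theta<1$ the maximum is positive and is attained by the indicator of $\{L>z\}$, where $\Prob(L>z)=\theta$. Consequently,
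\begin{equation}\label{eq:profile-means}
\Lambda_L(\theta)=\theta(1-\theta)\bigl(\E[L\mid L>z]-\E[L\mid L<z]\bigr).
\end{equation}
It is immediate from \eqref{eq:profile} that $\Lambda_L$ is concave and that $\Lambda_{-L}(\theta)=\Lambda_L(1-\theta)$.

\section{Proof of Theorem~\ref{thm:facets}}\label{sec:facets}

Part (ii) of the following proposition is the construction of \cite{FHLX}. Part (i) says that the same expression accounts for every polytope with $n+2$ facets.

\begin{proposition}\label{prop:formula}
{\rm(i)} Let $K\in\mathcal K^n$ be a polytope with exactly $n+2$ facets. There is $a\in\R^{n+2}$, with coordinates of both signs and with at least three nonzero coordinates, such that
\begin{equation}\label{eq:formula}
\mathcal R_n(K)=\frac{D(a)g_a(0)}{n+1}.
\end{equation}

{\rm(ii)} If $a\in\R^{n+2}\setminus\{0\}$ and $\sum a_i=0$, then $M_n\geq D(a)g_a(0)/(n+1)$.
\end{proposition}

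\begin{proof}
Let $p$ be uniform on $\Delta_{n+1}$. For $a\in\R^{n+2}$ with coordinates of both signs, let $f_a$ be the density of $\langle a,p\rangle$. Since $\langle a,X\rangle=\Sigma\langle a,X/\Sigma\rangle$, we have
\begin{equation}\label{eq:two-densities}
g_a(0)=f_a(0)\,\E\Sigma^{-1}=\frac{f_a(0)}{n+1}.
\end{equation}
For $a$ as in (ii), Propositions~4.1 and~4.2 of \cite{FHLX} provide a polytope $Q$ with at most $n+2$ facets and $\mathcal P_n(Q)\geq n^nD(a)f_a(0)/(n+1)!$. By \eqref{eq:two-densities}, this is (ii).

To prove (i), let $q_1,\dots,q_{n+2}$ be the area vectors of $K$, and put
\[
s_i(x)=\frac{h_K(q_i)-\langle q_i,x\rangle}{nV_n(K)}.
\]
By \eqref{eq:area}, $\sum s_i=1$. The affine map $s=(s_1,\dots,s_{n+2})$ is injective, so its image is $\{\sum s_i=1\}\cap a^\perp$ for some $a\neq0$. It maps $K$ onto $S=\Delta_{n+1}\cap a^\perp$. Interior points of $K$ have all $s_i>0$, so $a$ has coordinates of both signs. If only $a_i$ and $a_j$ were nonzero, then $s_i$ and $s_j$ would be proportional and would define the same facet.

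Let $I$ be the complement of a pair $\{i,j\}$, and let $S_I\subset\R^I$ be the coordinate projection of $S$. Then
\[
V_n(S_I)=\frac{|\det(q_k)_{k\in I}|}{n^nV_n(K)^{n-1}},
\qquad\text{and hence}\qquad
\mathcal P_n(K)=n^n\sum_IV_n(S_I).
\]
If $a_i\neq a_j$, the vector $((p_k)_{k\in I},\langle a,p\rangle)$ has constant density $(n+1)!/|a_i-a_j|$ on a simplex whose section at height zero is $S_I$. Thus
\[
V_n(S_I)=\frac{|a_i-a_j|f_a(0)}{(n+1)!}=\frac{|a_i-a_j|g_a(0)}{n!}.
\]
If $a_i=a_j$, then $e_i-e_j$ is parallel to $S$ and both sides vanish. Summation over $I$ gives \eqref{eq:formula}.
\end{proof}

The next lemma removes the largest and the smallest coordinate of $a$. The comparison with an exponential law in its proof is a standard device of reliability theory \cite{BarlowProschan}.

\begin{lemma}\label{lem:peak}
Let $L$ have a log-concave density, let $\gamma\geq0$, and suppose that $\Lambda_L(\theta)>\gamma\theta(1-\theta)$ for all $0<\theta<1$. Let $\alpha,\beta>0$, and let $Y,Y'$ be standard exponential variables such that $L,Y,Y'$ are independent. Then the density $g$ of $L+\alpha Y-\beta Y'$ satisfies
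\[
\max g<\frac1{\alpha+\beta+\gamma}.
\]
\end{lemma}

\begin{proof}
The density of $\alpha Y-\beta Y'$ is $(\alpha+\beta)^{-1}\exp(-t_+/\alpha-t_-/\beta)$. Therefore $g$ is continuously differentiable, and
\[
g=\frac{A+B}{\alpha+\beta},\qquad g'=\frac{A/\beta-B/\alpha}{\alpha+\beta},
\]
where
\[
A(z)=\E\bigl[e^{-(L-z)/\beta}1_{\{L>z\}}\bigr],\qquad
B(z)=\E\bigl[e^{-(z-L)/\alpha}1_{\{L<z\}}\bigr].
\]
Let $z$ be a maximum point of $g$. Then $A(z)=\beta g(z)$ and $B(z)=\alpha g(z)$. In particular, $\theta=\Prob(L>z)$ lies in $(0,1)$. Put
\[
\mu_+=\E[L-z\mid L>z],\qquad\mu_-=\E[z-L\mid L<z].
\]

The function $F(t)=\Prob(L>z+t)/\theta$ is log-concave on $[0,\infty)$, with $F(0)=1$ and integral $\mu_+$. Hence $F(t)-e^{-t/\mu_+}$ has integral zero, and it is first nonnegative and then nonpositive. Its integral against the decreasing function $e^{-t/\beta}$ is thus nonnegative. It follows that
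\[
\frac{\beta g(z)}\theta=\frac{A(z)}\theta=1-\frac1\beta\int_0^\infty e^{-t/\beta}F(t)\,dt\leq\frac\beta{\beta+\mu_+}.
\]
So $(\beta+\mu_+)g(z)\leq\theta$. In the same way, $(\alpha+\mu_-)g(z)\leq1-\theta$. Add these inequalities, and note that $\mu_++\mu_->\gamma$ by \eqref{eq:profile-means}.
\end{proof}

The restriction $n\leq8$ enters only through the following estimate.

\begin{lemma}\label{lem:profile}
Let $2\leq n\leq8$, $b\in\R^n\setminus\{0\}$ and $L=\langle b,X\rangle$. Then
\[
\Lambda_L(\theta)>\frac{D(b)}{n+1}\,\theta(1-\theta),\qquad0<\theta<1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:padding} we may append zeros to $b$ and assume that $n=8$. The case $D(b)=0$ is trivial. Replacing $b$ by $-b$ if necessary, permuting coordinates and scaling, we may also assume that
\[
\theta\leq\tfrac12,\qquad b_1\geq\dots\geq b_8,\qquad D(b)=9.
\]

We test \eqref{eq:profile} with the indicator $\chi$ of $\{\langle c,X\rangle>0\}$, where $c\in\R^8$ does not depend on $b$. Put
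\[
\theta(c)=\E\chi,\qquad v_j=\E[(X_j-1)\chi],\qquad W_j=v_1+\dots+v_j.
\]
Since $\chi$ is independent of $\Sigma$, we have $W_8=0$. Suppose that
\begin{equation}\label{eq:certificate}
9W_j\geq y\,j(8-j),\qquad1\leq j\leq7.
\end{equation}
Then summation by parts and \eqref{eq:D-sorted} give
\begin{equation}\label{eq:tested}
\Lambda_L(\theta(c))\geq\sum_{j=1}^8b_jv_j=\sum_{j=1}^7(b_j-b_{j+1})W_j\geq y.
\end{equation}

If the coordinates of $c$ are distinct and nonzero, these quantities are explicit. Put $w_i=\prod_{k\neq i}c_i/(c_i-c_k)$. The partial fraction expansion
\[
\prod_i\frac1{1-c_it}=\sum_i\frac{w_i}{1-c_it}
\]
shows that the law of $\langle c,X\rangle$ is the linear combination, with coefficients $w_i$, of the laws of $c_iX_1$. By \eqref{eq:size-bias}, $v_j=\Prob(\langle c,X\rangle+c_jY>0)-\theta(c)$. Therefore
\begin{equation}\label{eq:explicit}
\theta(c)=\sum_{i:\,c_i>0}w_i,\qquad
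v_j=\sum_{i:\,c_ic_j<0}\frac{w_i\,c_j}{|c_i|+|c_j|}.
\end{equation}
We use the three vectors
\begin{align*}
c^{(1)}&=(7,5,3,1,-1,-5,-13,-33),\\
c^{(2)}&=(9,6,3,1,-1,-4,-8,-16),\\
c^{(3)}&=(9,6,3,1,-1,-3,-6,-9).
\end{align*}
The rational numbers $w_j$ and $v_j$, rounded to five decimals, are as follows.
\[
\begin{array}{c|rr|rr|rr}
&\multicolumn{2}{c|}{c^{(1)}}&\multicolumn{2}{c|}{c^{(2)}}&\multicolumn{2}{c}{c^{(3)}}\\
j&w_j&v_j&w_j&v_j&w_j&v_j\\ \hline
1&0.22340&0.09069&0.60118&0.18471&1.02516&0.20099\\
2&-0.11898&0.06319&-0.28853&0.13089&-0.54857&0.15138\\
3&0.00742&0.03621&0.01038&0.06803&0.02344&0.08513\\
4&0.00000&0.01117&-0.00001&0.02257&-0.00002&0.03000\\
5&0.00000&-0.00995&-0.00001&-0.02149&-0.00002&-0.03000\\
6&0.01514&-0.03823&0.02501&-0.07549&0.02344&-0.08513\\
7&-0.40528&-0.06530&-0.39735&-0.12557&-0.54857&-0.15138\\
8&1.27831&-0.08778&1.04933&-0.18364&1.02516&-0.20099
\end{array}
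\]
To the same precision, the numbers $\theta_l=\theta(c^{(l)})$ are
\[
\theta_1\approx0.11184,\qquad\theta_2\approx0.32302,\qquad\theta_3=\tfrac12.
\]
For $j\geq5$ we compute $W_j$ as $-(v_{j+1}+\dots+v_8)$. The smallest value of $9W_j/(j(8-j))$ occurs at $j=7$, $j=4$ and $j=1$, respectively. With the rounding errors taken into account, \eqref{eq:certificate} holds with
\[
y_1=0.1128,\qquad y_2=0.2284,\qquad y_3=0.2584.
\]
Thus $\Lambda_L(\theta_l)\geq y_l$ by \eqref{eq:tested}. The same is true for $\theta_0=y_0=0$.

Put $r_l=(y_l-\theta_l(1-\theta_l))^{1/2}$. Then $r_0=0$, $r_1>0.116$, $r_2>0.098$ and $r_3>0.091$. The successive gaps $\theta_l-\theta_{l-1}$ are less than $0.112$, $0.212$ and $0.177$. Hence
\begin{equation}\label{eq:gaps}
r_{l-1}+r_l>\theta_l-\theta_{l-1},\qquad l=1,2,3.
\end{equation}
The assertion holds at $\theta_1,\theta_2,\theta_3$. If $\theta=(1-t)\theta_{l-1}+t\theta_l$ with $0<t<1$, the concavity of $\Lambda_L$ gives
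\begin{align*}
\Lambda_L(\theta)-\theta(1-\theta)
&\geq(1-t)r_{l-1}^2+tr_l^2-t(1-t)(\theta_l-\theta_{l-1})^2\\
&\geq t(1-t)\bigl[(r_{l-1}+r_l)^2-(\theta_l-\theta_{l-1})^2\bigr],
\end{align*}
which is positive by \eqref{eq:gaps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
(i) Let $K$ have exactly $n+2$ facets, and take $a$ from Proposition~\ref{prop:formula}(i). After reordering, $a=(\alpha,b,-\beta)$, where $\alpha,\beta>0$ and $b\in[-\beta,\alpha]^n\setminus\{0\}$. Then
\[
\frac{D(a)}{n+1}=\alpha+\beta+\frac{D(b)}{n+1}.
\]
By Lemma~\ref{lem:profile}, Lemma~\ref{lem:peak} applies to $L=\langle b,X\rangle$ with $\gamma=D(b)/(n+1)$. It yields $g_a(0)<(n+1)/D(a)$, that is, $\mathcal R_n(K)<1$.

(ii) Put $m=n+2$. For the lower bound take $a_j=j-(m+1)/2$, so that
\[
D(a)=\frac{m^3-m}6,\qquad|a|^2=\frac{m^3-m}{12}.
\]
The nonzero coordinates of $a$ come in opposite pairs, so the characteristic function of $\langle a,X\rangle$ is $\prod_j(1+a_j^2t^2)^{-1/2}\geq e^{-|a|^2t^2/2}$. Fourier inversion gives $g_a(0)\geq(2\pi|a|^2)^{-1/2}$. By Proposition~\ref{prop:formula}(ii),
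\[
M_n\geq\sqrt{\frac{m(m+1)}{6\pi(m-1)}}>\sqrt{\frac n{6\pi}}.
\]

For the upper bound, let $a$ be as in Proposition~\ref{prop:formula}(i), scaled so that $|a|=1$. Put $k=\lceil\sqrt m\,\rceil$. Write $a=a'+a''$, where $a'$ retains $k$ coordinates of largest modulus and $a''$ retains the others, and let $r=|a''|$. By \eqref{eq:D-bounds} and \eqref{eq:density-variance},
\[
D(a)g_a(0)\leq m\sqrt k+\sqrt{m^3/3}\;r\,g_a(0).
\]
Since $m\sqrt k=o(m^{3/2})$, it suffices to show that $r\,g_a(0)\leq(2\pi)^{-1/2}+o(1)$, uniformly in $a$. For $r\leq1/3$ this follows from \eqref{eq:density-variance}. Let $r>1/3$. We have $k(a''_j)^2\leq1$, so the concavity of the logarithm gives
\[
\log\bigl(1+(a''_j)^2t^2\bigr)\geq k(a''_j)^2\log(1+t^2/k).
\]
With $N=kr^2>k/9$, Fourier inversion now yields
\[
r\,g_a(0)\leq\frac r{2\pi}\int_\R\Bigl(1+\frac{t^2}k\Bigr)^{-N/2}dt
=\frac1{2\pi}\int_\R\Bigl(1+\frac{t^2}N\Bigr)^{-N/2}dt.
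\]
The last expression tends to $(2\pi)^{-1/2}$ as $N\to\infty$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:local} and~\ref{thm:three}}\label{sec:local}

When a facet of a simplex is bent, its normal is replaced by a random vector. This enlarges the projection body and also cuts off volume. We compare the two effects by a transport inequality, Proposition~\ref{prop:transport} below.

We begin with a counterpart, for the exponential measure, of the monotonicity of mixed volumes on which the three-dimensional inequality of \cite{CFLXX} rests. For $b\in\R^n$, let $b_1^*\geq\dots\geq b_n^*$ be its coordinates in decreasing order, and put
\[
\Psi(b)=\E\Bigl(\sum_{i=2}^nb_i^*X_i\Bigr)_+.
\]

\begin{lemma}\label{lem:monotone}
Let $f$ be a convex Lipschitz function on $\R^n_+$, and let $b\in\R^n$ satisfy $f(x)\geq\langle b,x\rangle_+$ on $\R^n_+$. Then
\[
\E f(X)\geq\E\max_i\partial_if(X)+\Psi(b).
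\]
\end{lemma}

\begin{proof}
We may assume that $b_1=\max_ib_i$. If $F$ is locally Lipschitz and $F$, $\nabla F$ grow at most linearly, integration by parts gives
\begin{equation}\label{eq:parts}
\E\,\partial_iF(X)=\E F(X)-\E F(X-X_ie_i).
\end{equation}
Let $f_\varepsilon(x)=\int f(x+\varepsilon y)\rho(y)\,dy$, where $\rho$ is a smooth probability density with compact support in the open orthant. Let $\psi_N(y)=N^{-1}\log\sum_ie^{Ny_i}$, and consider the vector field
\[
\xi=(\nabla\psi_N)\circ\nabla f_\varepsilon.
\]
It takes values in $\Delta_{n-1}$ and has bounded derivatives. Moreover, $\dive\xi=\tr(\nabla^2\psi_N\,\nabla^2f_\varepsilon)\geq0$, because both Hessians are positive semidefinite.

Put $\ell(x)=\langle b,x\rangle_+$. Apply \eqref{eq:parts} to the nonnegative function $F=(f-\ell)\xi_i$, sum over $i$, and discard the nonnegative term $\E[(f-\ell)\dive\xi]$. With all functions evaluated at $X$, this gives
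\[
\E\langle\xi,\nabla f-\nabla\ell\rangle\leq\E f-\E\ell.
\]
Almost everywhere $\nabla\ell$ is $0$ or $b$, so $\langle\xi,\nabla\ell\rangle\leq\partial_1\ell$. By \eqref{eq:parts} again, $\E\ell-\E\,\partial_1\ell=\Psi(b)$. Hence
\[
\E\langle\xi,\nabla f\rangle\leq\E f-\Psi(b).
\]
Let $\varepsilon\to0$ and then $N\to\infty$. By bounded convergence, the left side tends to $\E\max_i\partial_if$.
\end{proof}

\begin{lemma}\label{lem:six}
For $b\in\R^6$ put $\Phi(b)=b_1^*+\Psi(b)$. Then
\[
\Phi(b)+\Phi(-b)\geq\frac{19}{128}D(b).
\]
\end{lemma}

\begin{proof}
Assume that $b_1\geq\dots\geq b_6$. Let $\chi_1$ and $\chi_2$ be the indicators of
\[
\{X_2>X_5+X_6\}\qquad\text{and}\qquad\{X_2+X_3>X_4+X_5+X_6\}.
\]
A sum of $j$ independent standard exponential variables exceeds an independent sum of $k$ such variables with probability $2^{1-j-k}\sum_{i<j}\binom{j+k-1}i$. Hence, by \eqref{eq:size-bias},
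\[
(\E[X_i\chi_1])_{i=2}^6=\bigl(\tfrac12,\tfrac14,\tfrac14,\tfrac18,\tfrac18\bigr),\qquad
(\E[X_i\chi_2])_{i=2}^6=\bigl(\tfrac12,\tfrac12,\tfrac3{16},\tfrac3{16},\tfrac3{16}\bigr).
\]
Since $t_+\geq t(\chi_1+\chi_2)/2$ for every real $t$, we obtain
\[
32\,\Phi(b)\geq32b_1+16b_2+12b_3+7b_4+5b_5+5b_6.
\]
Add the corresponding inequality for $-b$, and put $\gamma_j=b_j-b_{7-j}$. Then $\gamma_1\geq\gamma_2\geq\gamma_3\geq0$, $D(b)=5\gamma_1+3\gamma_2+\gamma_3$, and
\[
128\bigl(\Phi(b)+\Phi(-b)\bigr)\geq108\gamma_1+44\gamma_2+20\gamma_3=19D(b)+13(\gamma_1-\gamma_2)+\gamma_3.\qedhere
\]
\end{proof}

From now on, a tilde over a random vector denotes an independent copy. What matters in the next statement is that $133/128>1$.

\begin{proposition}\label{prop:transport}
Let $2\leq n\leq6$, and let $G$ be a bounded random vector in $\R^n$ with $\E G=0$. There is a coupling of $G$ with a uniform point $p$ of $\Delta_{n-1}$ such that
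\[
n\,\E\langle G,p\rangle\geq\frac{133}{128}\cdot\frac{\E D(G-\widetilde G)}{2(n+1)}.
\]
\end{proposition}

\begin{proof}
As $\E G=0$, neither side changes when $G$ is replaced by its orthogonal projection onto $\one^\perp$. A coupling of $p$ with this projection extends to a coupling with $G$. So we may assume that $G\in\one^\perp$.

By Brenier's theorem \cite{Brenier}, any compactly supported probability measure is the image of the uniform measure on a convex body under the gradient of a convex function. We apply this in the affine hull of $\Delta_{n-1}$ and obtain a convex function $\phi$ on $\Delta_{n-1}$ such that $\nabla\phi(p)$ has the law of $G$. Since $G$ is bounded, $\phi$ may be taken Lipschitz. Our coupling is $p=X/\Sigma$, $G=\nabla\phi(p)$.

Let $\varphi$ be the extension of $\phi$ to $\R^n_+$ that is homogeneous of degree one. It is convex and Lipschitz. The vector $H=\nabla\varphi(X)$ differs from $G$ by a random multiple of $\one$, and $\langle H,p\rangle=\phi(p)$ by Euler's identity. Since $\E\varphi(X)=n\,\E\phi(p)$, we get
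\begin{equation}\label{eq:dual}
n\,\E\langle G,p\rangle=\E\langle H,np-\one\rangle=\E\bigl[\varphi(X)-\langle\widetilde H,X\rangle\bigr].
\end{equation}

If $n<6$, we now regard $\varphi$ as a function on $\R^6_+$ that does not depend on the last $6-n$ variables. This appends zeros to $H$ and leaves the right side of \eqref{eq:dual} unchanged. Every value $h$ of $\nabla\varphi$ satisfies $\langle h,\cdot\rangle\leq\varphi$, by convexity and homogeneity. So for any two values $h,h'$, Lemma~\ref{lem:monotone} applies to $f=\varphi-\langle h',\cdot\rangle$ and $b=h-h'$, and gives
\[
\E\bigl[\varphi(X)-\langle h',X\rangle\bigr]\geq\E\max_i(H_i-h'_i)+\Psi(h-h').
\]
Integrate $h$ and $h'$ independently with respect to the law of $H$. As $H-\widetilde H$ is symmetric, \eqref{eq:dual} and Lemma~\ref{lem:six} yield
\[
n\,\E\langle G,p\rangle\geq\E\Phi(H-\widetilde H)\geq\frac{19}{256}\,\E D(H-\widetilde H).
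\]
Here $D$ is computed in $\R^6$. By \eqref{eq:padding}, the last expectation is at least $\frac7{n+1}\E D(G-\widetilde G)$.
\end{proof}

Let $T_0$ be a regular simplex centered at the origin, with facets of area one and outer unit normals $u_0,\dots,u_n$.

\begin{proposition}\label{prop:near}
Let $3\leq n\leq6$. Every $K\in\mathcal K^n$ sufficiently close to $T_0$ in the Hausdorff metric is contained in a simplex $T$ such that, with $\sigma=V_n(T\setminus K)/V_n(T)$,
\[
\mathcal R_n(K)\leq1-\frac\sigma{50}\qquad\text{and}\qquad\Pi K\supset(1-\sigma)\Pi T.
\]
Moreover, $\sigma\to0$ as $K\to T_0$.
\end{proposition}

\begin{proof}
All asymptotic notation refers to $K\to T_0$, and $C$ denotes constants depending only on $n$.

\smallskip
\emph{Step 1: the simplex.}
Partition $\Sph^{n-1}$ into Borel sets $\Omega_0,\dots,\Omega_n$ such that $\langle u,u_i\rangle=\max_j\langle u,u_j\rangle$ for $u\in\Omega_i$. Each $u_i$ is interior to $\Omega_i$, so $m_i=S_K(\Omega_i)\to1$. Let $U_i$ be the random vector $m_iu$, where $u$ has the law $m_i^{-1}S_K|_{\Omega_i}$, and put
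\[
q_i=\E U_i,\qquad s_i(x)=\frac{\E h_K(U_i)-\langle q_i,x\rangle}{nV_n(K)}.
\]
By weak continuity, $\E|U_i-u_i|\to0$. In particular, any $n$ of the $q_i$ are linearly independent. By \eqref{eq:area}, $\sum q_i=0$ and $\sum s_i=1$, and clearly $s_i\geq0$ on $K$. Thus $s_0,\dots,s_n$ are the barycentric coordinates of a simplex $T\supset K$. We have $T\to T_0$, and so $\sigma\to0$.

The area vectors of $T$ are $-nV_n(T)\nabla s_i=q_i/(1-\sigma)$. Hence
\[
h_{\Pi K}(v)=\frac12\sum_i\E|\langle U_i,v\rangle|\geq\frac12\sum_i|\langle q_i,v\rangle|=(1-\sigma)h_{\Pi T}(v),
\]
which is the asserted inclusion. The determinants of any $n$ of the $q_i$ have the same absolute value $d$, so $V_n(\Pi T)=(n+1)d(1-\sigma)^{-n}$. Therefore
\begin{equation}\label{eq:ratio}
\mathcal R_n(K)=\frac{\mathcal P_n(K)}{\mathcal P_n(T)}=(1-\sigma)\frac{V_n(\Pi K)}{(n+1)d}.
\end{equation}

\smallskip
\emph{Step 2: coordinates for the normals.}
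Define random vectors $G^i=(G^i_j)_{j\neq i}\in\R^n$ by
\begin{equation}\label{eq:G}
U_i=q_i-\sum_{j\neq i}G^i_jq_j.
\end{equation}
They are uniformly bounded and have mean zero. Put
\[
\varepsilon=\sum_i\E|G^i|,\qquad\mathcal D=\frac1{2(n+1)}\sum_i\E D(G^i-\widetilde G^i).
\]
Then $\varepsilon\to0$. We claim that
\begin{equation}\label{eq:G-facts}
G^i_l\geq-1-o(1)\quad\text{uniformly},\qquad\text{and}\qquad\varepsilon\leq C\mathcal D.
\end{equation}
The first assertion follows from
\[
0\leq\langle U_i,u_i-u_l\rangle=\frac{n+1}n(1+G^i_l)+o(1).
\]
For the second, let $\hat q_i=q_i/|q_i|$ and let $P$ be the orthogonal projection onto $q_i^\perp$. Since $\sum u_j=0$, every $u\in\Omega_i$ satisfies $\langle u,u_i\rangle\geq0$. Hence $\langle u,\hat q_i\rangle\geq-1/2$, and so $|u-\hat q_i|\leq2|Pu|$. Since $\sum_{j\neq i}Pq_j=0$, \eqref{eq:G} gives $|PU_i|\leq CD(G^i)$. Using Jensen's inequality in the last step, we obtain
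\[
\E|U_i-q_i|\leq2\,\E|U_i-m_i\hat q_i|\leq4\,\E|PU_i|\leq C\,\E D(G^i)\leq C\,\E D(G^i-\widetilde G^i).
\]
As $|G^i|\leq C|U_i-q_i|$, this proves \eqref{eq:G-facts}.

\smallskip
\emph{Step 3: the volume of the projection body.}
By \eqref{eq:zonoid},
\[
V_n(\Pi K)=\frac1{n!}\sum_{i_1,\dots,i_n}\E|\det(U_{i_1},\dots,U_{i_n})|,
\]
where the columns are independent, also when an index is repeated. Write each column as $q_i$ plus the error $U_i-q_i$, and expand the determinant. By independence, the terms with at least two errors have expected absolute value $O(\varepsilon^2)$. For the sum of the remaining terms there are three cases.

Suppose that the indices are distinct, and let $l$ be the missing one. As $q_l=-\sum_{i\neq l}q_i$, the sum equals $\pm dZ$, where $Z=1+\sum_{i\neq l}G^i_l$. We have $\E|Z|=1+2\,\E Z_-$. If $Z<0$, then $G^i_l<-1/n$ for some $i$. For this $i$, \eqref{eq:G-facts} gives $Z_-\leq o(1)+\sum_{k\neq i,l}|G^k|$. Independence and Markov's inequality show that
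\[
\E Z_-\leq\sum_{i\neq l}n\,\E|G^i|\,\bigl(o(1)+\varepsilon\bigr)=o(\varepsilon).
\]
There are $n+1$ choices of $l$, each with $n!$ orderings.

Suppose next that one index $i$ occurs twice, and that exactly two indices $j,l$ are missing. A nonzero term must have its error in one of the two columns with index $i$. Modulo the vectors $q_k$ with $k\neq j,l$ we have $q_l\equiv-q_j$. So the sum equals $\pm d(b_j-b_l)$, where $b=G^i-\widetilde G^i$. Each choice of $i$ and $\{j,l\}$ has $n!/2$ orderings.

If more than two indices are missing, every remaining term has two equal columns and vanishes.

Adding the three cases and using $\varepsilon\leq C\mathcal D$, we arrive at
\begin{equation}\label{eq:expansion}
\frac{V_n(\Pi K)}{(n+1)d}=1+(1+o(1))\mathcal D.
\end{equation}

\smallskip
\emph{Step 4: the missing volume.}
Fix $\zeta\in(0,1)$ with $\frac{133}{128}(1-\zeta)^n>1.035$, and let
\[
\Delta'=(1-\zeta)\Delta_{n-1}+\frac\zeta n\one.
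\]
For $p\in\Delta'$ and $0\leq t\leq1$, let $x_i(t,p)\in T$ be the point with $s_i=t$ and $(s_j)_{j\neq i}=(1-t)p$. For fixed $t\in(0,1)$ these points eventually lie in a fixed compact subset of the interior of $T_0$, and hence in $K$. Thus
\[
t_i(p)=\min\{t\geq0:x_i(t,p)\in K\}
\]
is well defined and tends to zero uniformly on $\Delta'$.

By \eqref{eq:G}, there is a random number $\eta$ such that, for all $x$,
\[
\frac{h_K(U_i)-\langle U_i,x\rangle}{nV_n(K)}=s_i(x)-\sum_{j\neq i}G^i_js_j(x)+\eta.
\]
Taking expectations gives $\E\eta=0$. The left side is nonnegative at the point $x_i(t_i(p),p)\in K$, which means that
\begin{equation}\label{eq:height}
\bigl(1+\langle G^i,p\rangle\bigr)t_i(p)\geq\langle G^i,p\rangle-\eta.
\end{equation}
The right side of \eqref{eq:height} is positive only if $\langle U_i,x_i(0,p)\rangle>h_K(U_i)$. As $K\to T_0$, the points $x_i(0,p)$ accumulate only in the relative interior of the $i$th facet of $T_0$, where $u_i$ is the only outer unit normal. By compactness, positivity therefore forces $U_i=u_i+o(1)$, and hence $G^i=o(1)$, uniformly. Since $t_i(p)\geq0$, we conclude that in all cases
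\[
(1+o(1))\,t_i(p)\geq\langle G^i,p\rangle-\eta,
\]
uniformly in $p\in\Delta'$ and in the value of $U_i$.

Couple $G^i$, and with it $U_i$, to a uniform point $p'$ of $\Delta_{n-1}$ as in Proposition~\ref{prop:transport}. The point $p=(1-\zeta)p'+(\zeta/n)\one$ is uniform on $\Delta'$. As $\E G^i=0$ and $\E\eta=0$, we get
\[
(1+o(1))\,n\,\E t_i(p)\geq(1-\zeta)\,\frac{133}{128}\cdot\frac{\E D(G^i-\widetilde G^i)}{2(n+1)}.
\]
The set $\{x_i(t,p):p\in\Delta',\ 0\leq t<t_i(p)\}$ lies in $T\setminus K$. Its volume, divided by $V_n(T)$, is
\[
(1-\zeta)^{n-1}\,\E\bigl[1-(1-t_i(p))^n\bigr]=(1+o(1))(1-\zeta)^{n-1}n\,\E t_i(p).
\]
These $n+1$ sets are eventually disjoint, because on the $i$th one $s_i$ is strictly smaller than every other barycentric coordinate. Summing over $i$, we find that $\sigma\geq1.03\,\mathcal D$ when $K$ is close enough to $T_0$.

The right side of \eqref{eq:expansion} is thus eventually at most $1+0.98\,\sigma$, and \eqref{eq:ratio} gives
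\[
\mathcal R_n(K)\leq(1-\sigma)(1+0.98\,\sigma)\leq1-\frac\sigma{50}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $\dBM(K)$ is small, an affine image of $K$ is close to $T_0$. So we may take $T$ and $\sigma$ from Proposition~\ref{prop:near}. Since $\dV(K)\leq\sigma$, inequality \eqref{eq:local} will follow from
\begin{equation}\label{eq:BM}
\dBM(K)\leq(2n+2)\,\sigma^{1/(n-1)}.
\end{equation}
Move the centroid of $T$ to the origin. Given $w\in\Sph^{n-1}$, choose a unit vector $v\perp w$, and put
\[
r=\frac{h_T(w)-h_K(w)}{h_T(w)+h_T(-w)}.
\]
Shrink $T\mid v^\perp$ by the factor $r$ toward a point at which $\langle\cdot,w\rangle$ is maximal. The resulting subset of $T\mid v^\perp$ lies in $\{\langle\cdot,w\rangle\geq h_K(w)\}$, so it does not overlap $K\mid v^\perp$. The inclusion $\Pi K\supset(1-\sigma)\Pi T$ therefore gives $r^{n-1}\leq\sigma$. As $h_T(-w)\leq nh_T(w)$, it follows that
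\[
\bigl(1-(n+1)\sigma^{1/(n-1)}\bigr)T\subset K\subset T.
\]
For small $\sigma$ this implies \eqref{eq:BM}.

It remains to show that the exponents are optimal. Let $s_0,\dots,s_n$ now be the barycentric coordinates of $T_0$, and let $t>0$ be small.

First let $K_t=T_0\cap\{s_0\leq1-t\}$. The measures $S_{K_t}$ and $S_{T_0}$ differ by $O(t^{n-1})$ in total variation, and the volumes differ by $O(t^n)$. By \eqref{eq:zonoid}, $1-\mathcal R_n(K_t)=O(t^{n-1})$. The homothety
\[
(s_0,s_1,\dots,s_n)\longmapsto\frac1{n-t}(1-t-s_0,\,1-s_1,\dots,1-s_n)
\]
maps $K_t$ into itself, so a translate of $-K_t$ lies in $(n-t)K_t$. If $T\subset K_t\subset rT+x$ for a simplex $T$, then a translate of $-T$ lies in $r(n-t)T$, which forces $r(n-t)\geq n$. Hence $\dBM(K_t)\geq t/n$, and the exponent $n-1$ is optimal.

Next let $F$ be the facet of $T_0$ with normal $u_0$, let $z$ be its centroid, and let
\[
K'_t=\conv(T_0\cup\{z+tu_0\}).
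\]
From $T_0\subset K'_t\subset(1+Ct)T_0$ we get $1-\mathcal R_n(K'_t)=O(t)$. Over $F$, the boundary of $K'_t$ is the graph of $t\tau$, where the tent function $\tau$ equals $1$ at $z$ and is less than $1$ elsewhere. A simplex $T\supset K'_t$ of least volume contains $T_0$ and has volume at most $(1+Ct)^nV_n(T_0)$, so it tends to $T_0$ as $t\to0$. Thus, over $F'=(F+z)/2$, one of its facets is the graph of an affine function $\ell\geq t\tau$. The centroid of $F'$ is $z$, and $\ell(z)\geq t$. Therefore
\[
V_n(T\setminus K'_t)\geq\int_{F'}(\ell-t\tau)\geq t\int_{F'}(1-\tau).
\]
So $\dV(K'_t)$ is at least a positive constant times $t$, and the exponent $1$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Note that $\mathcal P_3=18\,\mathcal R_3$. If $\dBM(K)<\delta_3$, the estimate is contained in Theorem~\ref{thm:local}, as is the optimality of the exponents.

By John's theorem and Blaschke's selection theorem, the affine classes of convex bodies in $\R^3$ form a compact space, on which $\mathcal R_3$ and $\dBM$ are continuous. The closed subset $\{\dBM\geq\delta_3\}$ contains no tetrahedron. By Theorem~\ref{thm:known}(i), $1-\mathcal R_3$ has a positive minimum on it. Since $\dV$ and $\dBM$ are bounded, the estimate holds on this subset as well, after $c$ is decreased.
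\end{proof}

\end{document}
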